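# Line shape and minimal width of the spin-orbit satellites in the correlator of the local density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit (SO) splitting of a disordered two-dimensional electron gas produces satellites in the energy correlator of the local density of states (LDOS). They have so far been treated in the diffusion approximation, which fails on the time scale that forms them. We find their shape without this approximation, for any ratio of the disorder correlation length to the spin precession length. The shape is a universal function, given by one continued fraction and one width. The width contains a previously omitted term, caused by the different velocities of the two branches. As a result it is never less than $1/2\tau$, where $\tau$ is the transport time. In zero field the satellites are therefore never logarithmic, and very smooth disorder makes them exponentially weak. A weak parallel field produces no plateau. The satellites collapse at a Zeeman energy $\omega_Z\sim(\omega_{SO}/\tau)^{1/2}$. In a strong field they revive as narrow logarithmic peaks, whose position resolves the SO splitting even when $\omega_{SO}\tau\ll1$.

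## I. Introduction

The Bychkov-Rashba coupling [1] splits the spectrum of a two-dimensional electron gas by $2\omega_{SO}$ but leaves the average density of states unchanged. Apalkov, Raikh and Shapiro [2] showed that the splitting survives in the correlator $P(\epsilon)$ of the LDOS at two energies. If $\omega_{SO}\tau\gg1$, this correlator has satellites at $\epsilon=\pm2\omega_{SO}$, which resonant tunneling can probe. Related structures were predicted in the zero-bias anomaly [3] and, for Landau levels, in LDOS correlations [4].

For small-angle scattering, Ref. [2] obtained a satellite proportional to $-\ln[(\epsilon-2\omega_{SO})^2\tau^2+1/4]$, with a plateau in a weak parallel field. This form comes from a diffusion pole whose damping, $1/2\tau$, is comparable to the upper cutoff of the diffusion approximation. The logarithm is thus never large, and the calculation does not determine the shape.

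Smoother disorder seems to offer a way out. Dmitriev and Kachorovskii [5] considered a correlation length $d$ exceeding the precession length, so that interbranch scattering is suppressed. They predicted a resonance in the level correlations with a width much smaller than $1/\tau$. The same pole would make the LDOS satellites truly logarithmic.

Here we solve the problem for all values of $d$ relative to the precession length. We obtain three results.

1. The zero-field correlator is given by Eq. (12), with the universal functions of Eq. (17). No cutoff enters.
2. The width obeys the sharp two-sided bound (13). The narrow resonance of Ref. [5] does not occur for the Rashba spectrum.
3. The dependence on a parallel field is given by Eqs. (23) and (25), which replace the plateau of Refs. [2,3].

We use the known relation between spectral correlations and classical return probabilities [6,7], and the weighting of closed paths by a spin rotation [8,9]. Ladders beyond the diffusion approximation have been summed for weak antilocalization [10] and for spin dynamics in short-range disorder [11]. To our knowledge this has not been done for the LDOS satellites.

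Section II contains the calculation. Section III explains the results qualitatively and compares them with earlier work. Section IV treats the tunneling conductance, and Sec. V concludes.

## II. Calculation of $P(\epsilon)$

### A. Hamiltonian and Green function

With $\hbar=1$, the Hamiltonian is

$$
H=\frac{k^2}{2m}+\boldsymbol\sigma\cdot\mathbf b(\mathbf k)+V(\mathbf r),\qquad \mathbf b=(\alpha k_y+\omega_Z,\,-\alpha k_x,\,0). \tag{1}
$$

The potential $V$ is Gaussian. The Fourier transform $S(q)$ of its correlator is isotropic and decays at $q\sim1/d$. We denote the Fermi velocity by $v$, the single-particle time by $\tau_q$, and the transport length by $l=v\tau$. Further, $\omega_{SO}=\alpha k_F\ll E_F$ and $Q=2m\alpha$.

Normalized to the total density of states $\nu_0=m/\pi$, the correlator is

$$
P(\epsilon)=\frac{1}{2m^2}\,{\rm Re}\,\big\langle {\rm Tr}\,G^R(\mathbf r,\mathbf r;E_1)\;{\rm Tr}\,G^A(\mathbf r,\mathbf r;E_2)\big\rangle_c,\qquad \epsilon=E_1-E_2 . \tag{2}
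$$

As in Ref. [2], we keep the diffuson and cooperon ladders, which give the leading order in the disorder strength. We omit any short-distance background that is flat on the scale $1/\tau$.

In Secs. II B–II E we set $\omega_Z=0$. There we take the weak-disorder limit first, so that $Ql\gg1$ and $v\tau_q\gg k_Fd^2$. We then take $k_Fd\to\infty$ at arbitrary fixed $Qd$.

The branches are $E_\mu=k^2/2m+\mu\alpha k$, with $\mu=\pm1$. For the direction $\mathbf n=(\cos\phi,\sin\phi)$ their spinors are $(e^{-i\phi/2},-i\mu e^{i\phi/2})/\sqrt2$, with projectors $\Lambda_\mu(\mathbf n)$. For a turn by $\theta$, the overlap is $\cos(\theta/2)$ within a branch and has modulus $|\sin(\theta/2)|$ between branches.

At a given energy $E$, the two branches have the same velocity $v_E$, and their wave numbers $k_\mu$ differ by $Q$. At large distances the averaged Green function is

$$
G^R(R\mathbf n)=-\frac{i}{v_E}\sum_\mu\Big(\frac{k_\mu}{2\pi R}\Big)^{1/2}e^{ik_\mu R-i\pi/4-R/2l_\mu}\,\Lambda_\mu(\mathbf n), \tag{3}
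$$

where the golden rule gives

$$
\frac1{l_\mu}=\frac{1}{2\pi v_E^2}\int_{-\pi}^{\pi}\! d\theta\Big[k_\mu S(k_\mu|\mathbf n-\mathbf n'|)\cos^2\frac\theta2+k_{-\mu}S(|k_\mu\mathbf n-k_{-\mu}\mathbf n'|)\sin^2\frac\theta2\Big]. \tag{4}
$$

Here $\theta$ is the angle between $\mathbf n$ and $\mathbf n'$. We absorb the Born level shifts into $k_\mu$ and call the resulting splitting $\Delta$. It tends to $2\omega_{SO}$ as the disorder vanishes.

### B. Correlator as a sum over closed paths

A ladder with $N$ impurity lines is a closed polygon with $N+1$ sides, which starts and ends at $\mathbf r$. On a side of length $R$, let $G^R$ belong to branch $\mu$ and $G^A$ to branch $\mu'$. The side then carries the phase $[k_\mu(E_1)-k_{\mu'}(E_2)]R$.

This phase is slow in two cases: $\mu=\mu'$ with $\epsilon\approx0$, and $\mu=-\mu'$ with $\epsilon\approx\mu\Delta$. All other assignments oscillate on the length $1/Q$ and drop out for $Ql\to\infty$.

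Consider $\epsilon\approx\Delta$. The two waves have the same wave number $k\approx k_F$, but their velocities differ:

$$
v_{1}=k/m+\alpha,\qquad v_2=k/m-\alpha .
$$

By Eq. (3), the integration over each side has the measure

$$
\frac{k}{v_1v_2}\,\frac{d\phi}{2\pi}\,dR\,\exp\Big[\frac{i(\epsilon-\Delta)R}{v}-\frac{R}{2l_1}-\frac{R}{2l_2}\Big],
$$

where $l_1=l_+(E_1)$ and $l_2=l_-(E_2)$. Each impurity line contributes $S(k|\mathbf n-\mathbf n'|)$. Each of the two spin traces equals $\cos(\Theta/2)\prod_j\cos(\theta_j/2)$, where $\theta_j$ are the scattering angles and $\Theta=\sum_j\theta_j$. The traces are unchanged when the path is reversed, so the cooperon equals the diffuson.

These factors combine into a scattering rate per unit length,

$$
w(\theta)=\frac{k}{2\pi v_1v_2}\,S\big(2k|\sin\tfrac\theta2|\big)\cos^2\frac\theta2,\qquad w_0=\int w\,d\theta. \tag{5}
$$

Multiply and divide each side by $e^{-w_0R}$. The sum over polygons becomes an average $\langle\cdots\rangle_p$ over random flights $\mathbf r(s)$ with scattering rate $w$ and uniform initial direction. Each ladder contributes to the average in Eq. (2) the amount

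$$
\frac{k}{v_1v_2}\int_0^\infty ds\;e^{i(\epsilon-\Delta)s/v-s/L}\,\Big\langle\delta(\mathbf r(s))\cos^2\frac\Theta2\Big\rangle_p , \tag{6}
$$

with $1/L=1/2l_1+1/2l_2-w_0$.

According to Eq. (4), the intrabranch parts of $1/l_1$ and $1/l_2$ are $w_0v_2/v_1$ and $w_0v_1/v_2$. Call the interbranch parts $1/l_1'$ and $1/l_2'$. Then

$$
\frac1L=\frac{(v_1-v_2)^2}{2v_1v_2}\,w_0+\frac1{2l_1'}+\frac1{2l_2'} . \tag{7}
$$

The first term is the one missing from Refs. [2,5]. It contains the small factor $(\alpha/v)^2$, but this factor multiplies the total scattering rate, which in a smooth potential greatly exceeds the transport rate.

### C. Smooth potential

For $k_Fd\gg1$ the transverse momentum transfer is $k\theta$. In an interbranch process the total transfer is $q=(Q^2+k^2\theta^2)^{1/2}$. Hence

$$
w_0=\frac1{v\tau_q}=\frac{1}{\pi v^2}\int_0^\infty\! S\,dq,\qquad
\frac1l=\frac{1}{2\pi v^2k^2}\int_0^\infty\! q^2S\,dq, \tag{8}
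$$

$$
\frac1{l'_{1,2}}=\frac{1}{4\pi v^2k^2}\int_Q^\infty\! q\sqrt{q^2-Q^2}\,S\,dq . \tag{9}
$$

Let an overbar denote the average over $q>0$ with normalized weight $q^2S(q)\,dq$. Put $y=Q^2/q^2$ and $x_+=\max(x,0)$. Since $v_1-v_2=2\alpha$, the dimensionless width $\Gamma=l/L$ is

$$
\Gamma=\frac\kappa2+\eta,\qquad \kappa=\overline{\sqrt{(1-y)_+}},\qquad \eta=\overline y=\Big(\frac{\omega_{SO}}{E_F}\Big)^2\frac{\tau}{2\tau_q}. \tag{10}
$$

From now on we measure time in units of $\tau$ and distance in units of $l$. In the small-angle limit the direction performs Brownian motion: $\dot{\mathbf r}=\mathbf n(\phi)$, and $\Theta=\phi(t)-\phi(0)$ has variance $2t$. Define

$$
\Phi_j(z)=2\pi\int_0^\infty dt\,e^{-zt}\big\langle\delta(\mathbf r(t))\cos j\Theta\big\rangle_p\quad(j=0,1),\qquad \Phi=\frac{\Phi_0+\Phi_1}{2}. \tag{11}
$$

Equation (6) is proportional to $\Phi$, because $\cos^2(\Theta/2)=(1+\cos\Theta)/2$.

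For the main peak, both waves belong to the same branch and have equal velocities, so there is no damping. They change branch together, at the rate $l/l'=\kappa/2$. The share of these events in the angular diffusion is of order $(k_Fd)^{-2}$, so branch and direction evolve independently.

The final branch coincides with the initial one with probability $(1+e^{-\kappa t})/2$. The spin factor at the closing point is then $\cos^2(\Theta/2)$, and otherwise it is $\sin^2(\Theta/2)$. Summing over the initial branch gives the weight $1+e^{-\kappa t}\cos\Theta$.

Adding the diffuson and cooperon for all three peaks, we obtain

$$
\boxed{\;P(\epsilon)=P_*\,{\rm Re}\Big[\Phi_0(z)+\Phi_1(z+\kappa)+\sum_\pm\Phi(z+\Gamma\pm i\Delta\tau)\Big]\;} \tag{12}
$$

where $P_*=1/4\pi E_F\tau$ and $z=\tau/\tau_f-i\epsilon\tau$. The inelastic time $\tau_f$ is included phenomenologically, as in Ref. [2]. We take it to be infinite unless it is written explicitly.

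### D. Width of the satellites

For every $y\ge0$ we have $(1-y)_+\le\sqrt{(1-y)_+}\le1$. Averaging gives $\max(1-\eta,0)\le\kappa\le1$, and therefore

$$
\boxed{\;\max\Big(\frac{1+\eta}{2},\,\eta\Big)\le\Gamma\le\frac12+\eta\;} \tag{13}
$$

for every isotropic smooth potential. In particular $\Gamma\ge1/2$, and this value is approached only as $\eta\to0$. A smoother potential reduces the interbranch damping $\kappa/2$, but it increases $\eta$ at least twice as much.

The bounds are sharp at every $\eta$, since any nonnegative $S(q)$ is an admissible spectrum:

- For $\eta\le1$, the lower bound is approached by a weight concentrated at $y\to0$ and at $y=1$.
- For $\eta\ge1$, it is attained by a weight concentrated at $y=\eta$.
- The upper bound is approached by putting a fraction $f\to0$ of the weight at $y=\eta/f$ and the rest at $y\to0$.

As an example, remote donors give $S\propto e^{-2qd}$. Using $\int_Q^\infty q\sqrt{q^2-Q^2}\,e^{-aq}dq=Q^2K_2(aQ)/a$, where $K_2$ is the Macdonald function, we find

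$$
\Gamma=Q^2d^2\,\big[2+K_2(2Qd)\big]. \tag{14}
$$

This tends to $1/2$ for $Qd\ll1$ and grows as $2Q^2d^2$ for $Qd\gg1$.

### E. Shape of the satellites

The paths in Eq. (11) are the configurations of a planar wormlike chain, and we use the continued-fraction method developed for that model [12].

Let $\mathcal R=(z-\partial_\phi^2+iq\cos\phi)^{-1}$, with scalar products taken in the measure $d\phi/2\pi$. The Fourier-Laplace transforms of $\langle\delta(\mathbf r(t)-\mathbf r)\cos j\Theta\rangle_p$ are

$$
R_0=\langle1|\mathcal R|1\rangle,\qquad R_1=\langle\cos\phi|\mathcal R|\cos\phi\rangle+\langle\sin\phi|\mathcal R|\sin\phi\rangle .
$$

In the basis $1,\sqrt2\cos n\phi,\sqrt2\sin n\phi$, the operator $\mathcal R^{-1}$ splits into a cosine and a sine block. Both are tridiagonal, with diagonal elements $z+n^2$. The off-diagonal elements are $iq/2$, except for $iq/\sqrt2$ between $n=0$ and $n=1$.

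The first diagonal element of the inverse of the sine block is

$$
K=\cfrac{1}{z+1+\cfrac{q^2/4}{z+4+\cfrac{q^2/4}{z+9+\cdots}}}. \tag{15}
$$

In the cosine block, the $n=1$ element of the inverse is $(K^{-1}+q^2/2z)^{-1}$. This yields

$$
R_0=\frac{1}{z+q^2K/2},\qquad R_1=\frac K2\,(1+zR_0). \tag{16}
$$

The transform $\int q\,dq\,J_0(qr)R_j$ at $r\to0$ contains two kinds of paths. The returning loops give $\Phi_j$. The nearly straight outgoing paths of duration $t\approx r$ must be subtracted.

An outgoing path crosses the circle of radius $r$ at an angle $\psi\approx\phi(t)-t^{-1}\int_0^t\phi\,dt'$ to the radius. It spends the time $dr/\cos\psi$ in a ring of width $dr$. Since $\langle\psi^2\rangle=2r/3$ and $\langle\Theta^2\rangle=2r$, these paths contribute

$$
\frac1r\Big\langle \frac{e^{-zt}\cos j\Theta}{\cos\psi}\Big\rangle=\frac1r-z+\frac13-j+O(r).
$$

Using $\int_0^\infty J_0(qr)\,dq=1/r$, we arrive at

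$$
\Phi_j(z)=z+j-\frac13+\lim_{r\to0}\int_0^\infty dq\,J_0(qr)\,\big[qR_j(q,z)-1\big]. \tag{17}
$$

Equation (17) can be checked in two limits.

- At small $z$ and $q$ we have $R_0\approx(z+q^2/2)^{-1}$. Thus $\Phi_0\approx\ln(1/z)$, the usual diffusive result, while $\Phi_1$ stays finite.
- At large $z$, expansion in $\partial_\phi^2$ gives $R_j\approx\rho^{-1}+zq^2/2\rho^5-jz/\rho^3$, with $\rho^2=z^2+q^2$. The integral then equals $-z+1/3-j$ and cancels the explicit terms. It must do so, because short paths rarely close.

In terms of the detuning $\xi=(\epsilon-\Delta)\tau$, the satellite is

$$
P_{\rm sat}=P_*\int_0^\infty dt\,e^{-\Gamma t}u(t)\cos\xi t,\qquad u(t)=2\pi\Big\langle\delta(\mathbf r(t))\cos^2\frac\Theta2\Big\rangle_p\ge0 . \tag{18}
$$

At long times $u=O(1/t)$. At short times $u$ is set by the closed path that minimizes $\frac14\int\dot\phi^2dt$ with free end directions. This is the teardrop of Yamakawa and Stockmayer [13], whose action is $c/t$ with $c=7.027$. Hence $\ln u\simeq-c/t$.

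Together with Eq. (13), this implies the following.

*(a) There is no singularity.* The satellite is even in $\xi$ and analytic for $|{\rm Im}\,\xi|<\Gamma$. Its maximum is $P_*\Phi(\Gamma)\le P_*\Phi(1/2)$, where $\Phi(1/2)$ is a pure number.

*(b) The satellite has zero area.* Indeed, $\int P_{\rm sat}\,d\xi=\pi P_*u(0)=0$. The peak is therefore flanked by regions of anticorrelation.

*(c) Very smooth disorder suppresses it exponentially.* For $\Gamma\gg1$, the saddle point of $e^{-\Gamma t-c/t}$ gives

$$
\ln\Phi(\Gamma)\simeq-2\sqrt{c\,\Gamma}=-5.30\sqrt\Gamma . \tag{19}
$$

For remote donors with $Qd\gg1$, the exponent is $-7.5\,Qd$.

### F. Parallel magnetic field

We now let $\omega_Z\neq0$ and work in the quasiclassical regime of Ref. [2]. We assume $|\mathbf b|d\ll v$ and keep the first order in $|\mathbf b|/E_F$, for which $|\mathbf b|^2\tau\ll E_F$ suffices. No condition on $\omega_{SO}\tau_q$ is needed.

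In this regime the Green function is the spinless one multiplied by $\exp(-i\boldsymbol\sigma\cdot\mathbf b\,R/v)$ [8]. Let $U_\pm$ be the time-ordered spin propagators along a path, in the fields $\mathbf b_\pm=(\omega_{SO}\sin\phi\pm\omega_Z,\,-\omega_{SO}\cos\phi,\,0)$. Their traces are real. The Hermitian conjugate of the propagator along the reversed path is $U_-$. The sum over closed paths is therefore

$$
P(\epsilon)=\pi P_*\,{\rm Re}\int_0^\infty dt\,e^{i\epsilon\tau t}\Big\langle\delta(\mathbf r(t))\big[({\rm Tr}\,U_+)^2+{\rm Tr}\,U_+\,{\rm Tr}\,U_-\big]\Big\rangle_p . \tag{20}
$$

The two terms are the diffuson and the cooperon.

Denote the modulus and polar angle of $\mathbf b_\pm$ by $\Omega_\pm$ and $\chi_\pm$, and derivatives with respect to $\phi$ by a prime. Then

$$
\Omega_\pm^2=\omega_{SO}^2+\omega_Z^2\pm2\omega_{SO}\omega_Z\sin\phi,\qquad \chi_\pm'=\omega_{SO}(\omega_{SO}\pm\omega_Z\sin\phi)/\Omega_\pm^2 .
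$$

Take either pair $U_1,U_2$ in Eq. (20), and rotate each spin to the direction of its own field. The average of $e^{-i\mathbf q\cdot\mathbf r}\,U_1\otimes U_2$, resolved in the final angle, evolves as $e^{-t\mathcal H}$ with

$$
\mathcal H=-(\partial_\phi-iA)^2+i\mathbf q\cdot\mathbf n+i\tau\big(\Omega_1\sigma_x^{(1)}+\Omega_2\sigma_x^{(2)}\big),\qquad A=\tfrac12\big(\chi_1'\sigma_z^{(1)}+\chi_2'\sigma_z^{(2)}\big).
$$

If $\Omega_\pm\tau\gg1$ for all $\phi$, the state with both $\sigma_x=+1$ decouples from the other three, up to corrections of order $1/\Omega\tau$. In this state $\langle A\rangle=0$ and $\langle A^2\rangle=(\chi_1'^2+\chi_2'^2)/4$. Rotating back at the closing point supplies a factor $\cos(\delta\chi/2)$ for each spin, where $\delta\chi$ is the change of $\chi$ along the path.

For the satellite, the product ${\rm Tr}\,U_1{\rm Tr}\,U_2$ is thus replaced by

$$
\cos\frac{\delta\chi_1}2\,\cos\frac{\delta\chi_2}2\;\exp\Big\{-\int_0^tdt'\Big[i\tau(\Omega_1+\Omega_2)+\frac{\chi_1'^2+\chi_2'^2}4\Big]\Big\}. \tag{21}
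$$

At $\omega_Z=0$ this reproduces Eq. (18) with $\Gamma=1/2$, by an independent route.

Let $\omega_>$ and $\omega_<$ be the larger and the smaller of $\omega_{SO}$ and $\omega_Z$. Then

$$
\Omega_\pm=\omega_>\pm\omega_<\sin\phi+\frac{\omega_<^2}{2\omega_>}\cos^2\phi+O(\omega_<^3/\omega_>^2). \tag{22}
$$

The linear term drops out of Eq. (21) *exactly*. Its integral, $\int\sin\phi\,dt'$, is the displacement along the $y$ axis, which vanishes on a closed path.

**Weak field.** Let $\omega_Z/\omega_{SO}\to0$ at fixed $\lambda=\omega_Z^2\tau/\omega_{SO}$. Then $\chi'_\pm\to1$, the cubic term in Eq. (22) is negligible, and the two ladders give equal satellites.

The remaining field-dependent phase is $\lambda(t+Y)/2$, with $Y=\int_0^t\cos2\phi\,dt'$. Rotating the path by $\pi/2$ reverses $Y$ and preserves its weight. Therefore

$$
P_{\rm sat}=2\pi P_*\int_0^\infty dt\,e^{-t/2}\cos\xi t\,\Big\langle\delta(\mathbf r(t))\cos^2\frac\Theta2\,\cos\frac{\lambda Y}2\Big\rangle_p , \tag{23}
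$$

where now $\xi=(\epsilon-2\omega_{SO}-\omega_Z^2/2\omega_{SO})\tau$.

The satellite shifts by $\omega_Z^2/2\omega_{SO}$ and remains symmetric. From $|Y|\le t$ and $1-\cos x\le x^2/2$, its change of shape is bounded uniformly in $\xi$:

$$
\big|P_{\rm sat}(\xi;\lambda)-P_{\rm sat}(\xi;0)\big|\le\tfrac18\lambda^2P_*\,\Phi''(1/2). \tag{24}
$$

In the window $1/\tau\ll\omega_Z\ll(\omega_{SO}/\tau)^{1/2}$, the predicted plateau would be much wider than the zero-field peak. Equation (24) shows that the shape is instead unchanged.

For $\lambda\to\infty$ the satellite vanishes, uniformly in $\xi$. To see this we use Hörmander's theorem [14]. It states that a diffusion has a smooth density at $t>0$ if its noise field and the iterated commutators of that field with the drift span the state space.

For the process $(\phi,\mathbf r,Y)$, the noise field is $\partial_\phi$. The commutators are the successive derivatives of $(\cos\phi,\sin\phi,\cos2\phi)$. They span three dimensions at every $\phi$, since the first derivatives are linearly independent analytic functions. So $Y$ has a density at $\mathbf r=0$, and the average in Eq. (23) tends to zero at each $t$ by the Riemann-Lebesgue lemma. The integrand is dominated by $e^{-t/2}u(t)$, which gives the claim.

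**Strong field.** Let $\omega_Z\gg\max(\omega_{SO},1/\tau)$, with $\omega_{SO}\tau$ arbitrary. Now $\chi_\pm'\approx\pm(\omega_{SO}/\omega_Z)\sin\phi$, and the prefactors in Eq. (21) tend to unity. With $\tilde\lambda=\omega_{SO}^2\tau/\omega_Z$, the integrand in the exponent is

$$
i\Big(2\omega_Z\tau+\frac{\tilde\lambda}2\Big)+\frac{i\tilde\lambda}2\cos2\phi+\frac{\omega_{SO}^2}{2\omega_Z^2}\sin^2\phi .
$$

For $\tilde\lambda\ll1$ the last two terms are small perturbations of the diffusion mode. In first order, the last term shifts its eigenvalue by $\omega_{SO}^2/4\omega_Z^2$. The middle term couples the mode to the second harmonic, whose eigenvalue is $4$. In second order it adds $(\tilde\lambda/2)^2\cdot\frac12\cdot\frac14=\tilde\lambda^2/32$. Corrections to the diffusion coefficient are of relative order $\tilde\lambda$ or smaller.

With $\xi=(\epsilon-2\omega_Z-\omega_{SO}^2/2\omega_Z)\tau$, we obtain

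$$
P_{\rm sat}=P_*\,{\rm Re}\,\Phi_0(\Gamma_Z-i\xi),\qquad \Gamma_Z=\frac{\omega_{SO}^2}{4\omega_Z^2}\Big(1+\frac{\omega_{SO}^2\tau^2}{8}\Big)\ll1 . \tag{25}
$$

Near its center this peak is the true logarithm $-\frac12P_*\ln(\xi^2+\Gamma_Z^2)$. The ratio of its SO-induced shift to its width is

$$
\frac{\tilde\lambda/2}{\Gamma_Z}=\frac{2\omega_Z\tau}{1+\omega_{SO}^2\tau^2/8}. \tag{26}
$$

This ratio is large throughout the regime, including the case $\omega_{SO}\tau\ll1$.

**Main peak.** For $\omega_Z\ll\omega_{SO}$ and $\omega_{SO}\tau\gg1$, the main peak comes from the two states with opposite $\sigma_x^{(1)}$ and $\sigma_x^{(2)}$. Let $\rho_x,\rho_z$ be Pauli matrices in this space. The diffuson is insensitive to the field, whereas for the cooperon

$$
\mathcal H=-\partial_\phi^2+\tfrac12(1+\rho_x)+i\mathbf q\cdot\mathbf n+2i\omega_Z\tau\,\rho_z\sin\phi .
$$

The last term couples the zero mode to a first harmonic with eigenvalue $2$. For $\omega_Z\tau\ll1$ it shifts the zero mode by $(2\omega_Z\tau)^2\cdot\frac12\cdot\frac12=\omega_Z^2\tau^2$. Half of the main logarithmic peak is thus cut off at the energy $\omega_Z^2\tau$. This is the counterpart of the Zeeman dephasing of weak antilocalization [15].

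## III. Discussion

The term $\eta$ has a classical explanation. On a closed path of duration $t$ and length $s$, in ordinary units, the phase between the two waves is $\epsilon t-Qs$. The potential modulates the speed, so at fixed $t$ the length fluctuates by $\delta s=-\int V\,dt/mv$. Its variance is $t/k^2\tau_q$. Averaging $e^{-iQ\delta s}$ gives the decay rate $Q^2/2k^2\tau_q$, which is exactly $\eta/\tau$. A similar incomplete cancellation between self-energy and vertex is known in tunneling between layers with correlated disorder [16].

Reference [5] assigns the same intrabranch scattering time to both branches, and so loses this term. The dephasing found there is of fourth order in $V$, whereas $\eta/\tau$ is of second order. In the regime $Qd\gg1$ considered there, $\eta/\tau$ exceeds $1/\tau$ by a factor of order $(Qd)^2$. The resonance is therefore broad.

The argument extends to other isotropic spectra. Suppose the splitting is proportional to $k^a$ and the SO field winds $M$ times around the Fermi circle. Then $v_1-v_2=a\Delta/k$, and the interbranch overlap is $|\sin(M\theta/2)|$. With $Q=\Delta/v$, the same steps give

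$$
\Gamma=\tfrac12M^2\kappa+a^2\,\overline y\ \ge\ \min(M^2/2,\,a^2).
$$

A narrow resonance thus requires either a nearly momentum-independent splitting or a field of nearly fixed direction.

The damping $1/2\tau$ of Ref. [2] is recovered as the lower limit of Eq. (13). The ratio $1:2$ between the heights of the satellite and the main peak, proposed there, is an upper limit. To see this, note that

$$
(1+\cos\Theta)e^{-\Gamma t}\le1+e^{-\kappa t}\cos\Theta .
$$

Both sides are linear in $\cos\Theta$. The inequality is evident at $\cos\Theta=-1$, and at $\cos\Theta=1$ it follows from $\Gamma\ge\kappa/2$. Hence $2\Phi(z+\Gamma)\le\Phi_0(z)+\Phi_1(z+\kappa)$ for real $z>0$. As $\tau_f$ grows, the main peak rises logarithmically while the satellites saturate.

The plateau of Ref. [2] arises from keeping $\Omega(\phi)$ in the diffusion pole at a fixed direction $\phi$. In the kernel of the ladder, however, $2\omega_Z\sin\phi$ enters only in combination with $v\,\mathbf q\cdot\mathbf n$. It is a shift of $\mathbf q$, which the integration over $\mathbf q$ removes. This is the same kind of gauge cancellation that eliminates the first-order SO term in quantum dots [17].

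The cancellation also distinguishes Eq. (25) from electron spin resonance, where a shift of the same origin is known [18]. For $\omega_{SO}\tau\ll1$, the linear term of Eq. (22) broadens the spin resonance by $2\omega_{SO}^2\tau$. Closed paths do not feel this term, so the LDOS satellite is narrower by the factor $8\omega_Z^2\tau^2$.

All results hold to leading order in the disorder and for noninteracting electrons. We have not treated the orbital effect of the parallel field or the Dresselhaus term. For $\omega_Z\sim\omega_{SO}$, Eq. (20) remains valid, but we have not evaluated it.

## IV. Manifestation in tunneling spectroscopy

For resonant tunneling through an impurity level of width $\gamma$, the correlator of differential conductances is [2,19]

$$
C(\delta V)\propto-\frac{\partial^2}{\partial W^2}\int\frac{\gamma\,P(\epsilon)\,d\epsilon}{(\epsilon-W)^2+\gamma^2},\qquad W=\beta\,\delta V ,
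$$

where $\beta$ converts bias to energy. The convolution adds $\gamma\tau$ to the argument of every function in Eq. (12). Therefore

$$
C(\delta V)\propto{\rm Re}\Big[\Phi_0''(z)+\Phi_1''(z+\kappa)+\sum_\pm\Phi''(z+\Gamma\pm i\Delta\tau)\Big], \tag{27}
$$

with $z=z_0-iW\tau$ and $z_0=(\gamma+1/\tau_f)\tau$.

For $z_0\ll1$ we have $\Phi_0''\approx z^{-2}$, which reproduces the known shape of the main peak [19]. The relative height of a satellite is then $z_0^2\,\Phi''(\Gamma)$. A finer spectrometer thus enhances the main peak but not the satellites.

Equation (13) can be tested without knowing $S(q)$, because $\eta$ involves only $\omega_{SO}/E_F$ and the two measurable times $\tau$ and $\tau_q$. For example, $\omega_{SO}/E_F=0.1$ and $\tau/\tau_q=100$ give $3/4\le\Gamma\le1$.

In a strong parallel field $B$, the satellite is centered at $W=2\omega_Z+\omega_{SO}^2/2\omega_Z$. The two terms scale as $B$ and $1/B$, so a field sweep separates them, and neither depends on the disorder. The shift exceeds the total width if, in addition to the conditions of Eq. (25), $\gamma+1/\tau_f\ll\omega_{SO}^2/\omega_Z$. The zero-field requirement $\omega_{SO}\tau\gg1$ is then unnecessary.

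## V. Conclusions

We have expressed the LDOS correlator of a Rashba gas in smooth disorder through the closure probability of a wormlike chain. This fixes the shape of the SO satellites for any ratio of the correlation length to the precession length. The velocity difference between the branches keeps their width at or above $1/2\tau$, so in zero field they are smooth peaks of zero area.

A parallel field acts on the satellites only in second order. For $\omega_{SO}\tau\gg1$ it first shifts them and then destroys them at $\omega_Z\sim(\omega_{SO}/\tau)^{1/2}$. Narrow logarithmic satellites appear once $\omega_Z$ is much larger than $\omega_{SO}$, $1/\tau$ and $\omega_{SO}^2\tau$. Their position measures the SO splitting even when it is smaller than the transport scattering rate.
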